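# The sharp rate of convergence in Peng's central limit theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for uniformly elliptic covariances and Lipschitz test functions, the error in Peng's central limit theorem is $O(\sqrt{\log n/n})$ in every dimension. A finite Choquet third moment suffices. The rate is sharp, even for a family of two finitely supported laws. If the third moments are merely bounded, the error is $O(\log n/\sqrt n)$, and no smaller power of the logarithm works in all dimensions. We also improve the known rates in the degenerate case. The proof needs no third-derivative estimate for the $G$-heat equation: we show that the required regularity holds on average along nearly optimal trajectories.

## 1. Introduction

### Setting

Let $\Theta$ be a nonempty set of centred probability measures on $\mathbb R^d$. Put $M_p=\sup_{\mu\in\Theta}\int|y|^p\,d\mu$, and assume that this is finite for some $p>2$. Let $\Sigma$ be the closed convex hull of the covariance matrices of the laws in $\Theta$, and let
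$$G(B)=\tfrac12\max_{A\in\Sigma}A:B,\qquad A:B=\operatorname{tr}(AB).$$

Let $X_1,X_2,\dots$ be i.i.d. in Peng's sense under a sublinear expectation, with $\hat{\mathbb E}f(X_1)=\sup_{\mu\in\Theta}\int f\,d\mu$. Put $S_n=X_1+\dots+X_n$. We use only the fact that $\hat{\mathbb E}\varphi(x+S_k)=v_k(x)$, where
$$v_0=\varphi,\qquad v_k(x)=\sup_{\mu\in\Theta}\int v_{k-1}(x+y)\,\mu(dy).\tag{1.1}$$

The $G$-normal distribution is $\mathcal N_G[\varphi]=u(1,0)$, where $u$ is the viscosity solution of
$$\partial_tu=G(D^2u),\qquad u(0,\cdot)=\varphi.\tag{1.2}$$
Peng's central limit theorem [P] states that
$$\Delta_n(\varphi):=\big|\hat{\mathbb E}\varphi(S_n/\sqrt n)-\mathcal N_G[\varphi]\big|\longrightarrow0 .$$
Let $\Delta_n$ be the supremum of $\Delta_n(\varphi)$ over bounded $1$-Lipschitz $\varphi$. We call $\Theta$ *elliptic* if there is $\lambda>0$ with $A\ge\lambda\,\mathrm{Id}$ for all $A\in\Sigma$.

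### Previous results

Hu, Peng and Song [HPS] gave a Stein characterization of $\mathcal N_G$, as a basis for estimating this error. The best bounds known to us are the following.

* Song [S1] developed the corresponding Stein method. For elliptic $\Theta$ and $d=1$ he obtained $\Delta_n=O(n^{-\alpha/2})$, where $\alpha\in(0,1)$ is an unspecified Evans–Krylov exponent. Fang, Peng, Shao and Song [FPSS] treated convex and concave test functions.
* Krylov [K2] obtained $O(n^{-1/6})$ without ellipticity when $M_3<\infty$. He obtained $O(n^{-1/4})$ when $M_4<\infty$ and all third moments vanish.
* Huang and Liang [HL] obtained, in every dimension, $O(n^{-1/6})$ in general and $O(n^{-\max(\alpha/2,1/6)})$ in the nondegenerate case. See [BJKL] for convex expectations.
* Song [S2] recently obtained $O(\log n/\sqrt n)$ for $d=1$, elliptic $\Theta$ and $M_3<\infty$. He left the optimality of the logarithm open.

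The proof in [S2] shows that $u_{xx}$ is Lipschitz, by a one-dimensional argument. Such regularity is not expected for fully nonlinear parabolic equations in general [CS].

### New results

Define
$$\tau(t)=\sup_{\mu\in\Theta}\int_{|y|^2>t}|y|\,d\mu,\qquad \mathcal I_n=\int_0^n\tau(t)\,dt .$$
Since $\tau(t)\le\min(M_1,M_pt^{-(p-1)/2})$, we have $\mathcal I_n=O(\log n)$ when $M_3<\infty$. By Fubini's theorem, $\mathcal I_n$ is also at most the Choquet third moment
$$M_3^*=\int_0^\infty3r^2\sup_{\mu\in\Theta}\mu(|y|>r)\,dr .$$
This moment is finite if $M_p<\infty$ for some $p>3$, or if $\Theta$ is finite and $M_3<\infty$.

**Theorem 1.** *Let $d\ge1$, let $\Theta$ be elliptic, and let $M_p<\infty$ with $2<p\le3$. There is $C=C(d,\lambda,p,M_p)$ such that the following hold for $n\ge2$.*

*(a) If $p<3$, then $\Delta_n\le Cn^{-(p-2)/2}$.*

*(b) If $p=3$, then*
$$\Delta_n\le C\,\frac{\sqrt{\log n}+\mathcal I_n}{\sqrt n}.$$
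*Thus $\Delta_n=O(\log n/\sqrt n)$, and $\Delta_n=O(\sqrt{\log n/n})$ if $M_3^*<\infty$.*

*(c) Let $p=3$ and $q\in(0,1]$. If $\varphi$ is bounded and $1$-Lipschitz, and $\nabla\varphi$ has $q$-Hölder constant at most $1$, then $\Delta_n(\varphi)\le C/(q\sqrt n)$.*

The rates in (a) and (c) are those of the classical central limit theorem. The logarithms in (b) cannot be removed.

**Theorem 2.** *(a) For every $d$, there is a family $\Theta$ of two finitely supported laws, both with covariance $\mathrm{Id}$, such that $\Delta_n\ge c\sqrt{\log n/n}$ for all large $n$.*

*(b) For every $d\ge4$, there is a family with $\Sigma=\{\mathrm{Id}\}$ and $M_3<\infty$ such that $\Delta_n\ge c(\log n)^{1-3/d}/\sqrt n$ for all large $n$.*

In particular, the term $\mathcal I_n$ cannot be dropped when $d\ge7$.

These theorems also have a classical consequence. For martingales with bounded increments and identity conditional covariance, the worst-case Wasserstein-1 rate is exactly $\sqrt{\log n/n}$. Compare the bounds of order $\log n/\sqrt n$ in [R, Gu].

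**Theorem 3.** *No ellipticity is assumed.*

*(a) If $d=1$ and $M_3<\infty$, then $\Delta_n\le C_\Theta\log n/\sqrt n$ for $n\ge2$.*

*(b) For every $d$, $\Delta_n\le C_d(M_4/n)^{1/4}$. Up to the constant, this is the best bound in terms of $M_4$ and $n$.*

*(c) For every $d$, if $M_4<\infty$ and $\varphi\in C_b^2$, then $\Delta_n(\varphi)\le C_\Theta\|D^2\varphi\|_\infty/\sqrt n$.*

All our sharpness statements concern the stated class of families, not each individual $G$. We do not determine the Lipschitz rate for each fixed degenerate family, nor the exact power of $\log n$ in a fixed dimension under $M_3<\infty$ alone.

### The idea

Freeze the covariances $A_t$ used along one trajectory. Then $u$ solves the linear equation $\partial_tu-\frac12A_t:D^2u=g$, whose source is nonnegative. Three estimates follow.

1. The one-step error is bounded by oscillations of $D^2u$.
2. These oscillations are bounded by a potential of $g$.
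3. Averages of $g$ near the trajectory are bounded by running the same trajectory on a mollification of $u$. This costs one-step errors again.

The Evans–Krylov theorem supplies a small factor that closes this loop. The square root of the logarithm arises because $\nabla u$ is almost a bounded martingale along nearly optimal trajectories.

Mollifying supersolutions is Krylov's device [K2]. Estimating derivatives on average along optimal trajectories is in the spirit of Evans's adjoint method [E].

## 2. Preliminaries

Replacing $\varphi$ by $\sqrt n\,\varphi(\cdot/\sqrt n)$ gives
$$\sqrt n\,\Delta_n=\sup_\varphi|v_n(0)-u(n,0)|,$$
where the supremum is over bounded $1$-Lipschitz $\varphi$. We work in this scaling.

We use the control representation [DHP]:
$$u(t+s,x)=\sup_\sigma E\,u\Big(t,x+\int_0^s\sigma\,dW\Big).\tag{2.1}$$
Here $W$ is a Brownian motion and $\sigma$ is progressively measurable with $\sigma\sigma^T\in\Sigma$. The functions $v_k$ and $u(t,\cdot)$ are $1$-Lipschitz, and $|u(t,\cdot)-\varphi|\le\sqrt{M_2t}$.

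In the rest of Sections 2–4, $\Theta$ is elliptic and $\beta=p-2\in(0,1]$. Constants depend only on $d,\lambda,p,M_p$, unless indicated. Balls are closed, and $Q_r(t,x)=[t-r^2,t]\times B_r(x)$. Hölder seminorms refer to the parabolic distance $|x-y|+|t-s|^{1/2}$. The letter $K$ always denotes a power of two.

**The Evans–Krylov theorem** [K1, W]. *Let $F$ be convex and uniformly elliptic, with $F(0)=0$. A continuous viscosity solution of $\partial_tw=F(D^2w)$ in $Q_{2r}$ is classical in the interior, and*
$$r^2\sup_{Q_r}|D^2w|+r^{2+\alpha}[D^2w]_{\alpha;Q_r}\le C\sup_{Q_{2r}}|w|.\tag{2.2}$$
*Here $\alpha>0$ and $C$ depend only on $d$ and the ellipticity constants.*

We decrease $\alpha$ so that $\alpha<\beta$. Let $B$ be the Hessian of $u$ at the vertex of a cylinder. Apply (2.2) to $u$ minus its parabolic Taylor polynomial there, with $F=G(B+\cdot)-G(B)$. This gives
$$r^\alpha[D^2u]_{\alpha;Q_r}\le C\operatorname*{osc}_{Q_{2r}}D^2u .\tag{2.3}$$
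Subtracting a constant instead gives
$$\|D^2u(t,\cdot)\|_\infty\le Ct^{-1/2},\qquad[D^2u]_{\alpha;[t,\infty)\times\mathbb R^d}\le Ct^{-(1+\alpha)/2}.\tag{2.4}$$

If $\mu\in\Theta$ has covariance $A$ and $k\ge2$, Taylor's formula and (2.4) give
$$\int u(k-1,x+y)\,d\mu-u(k,x)=\tfrac12A:D^2u(k,x)-G(D^2u(k,x))+O(k^{-(1+\alpha)/2}).\tag{2.5}$$
Taking suprema and summing yields the known crude bound
$$\|v_k-u(k,\cdot)\|_\infty\le Ck^{(1-\alpha)/2}.\tag{2.6}$$

A *strategy* is a Borel choice $(k,x)\mapsto\mu_{k,x}\in\Theta$ with countable range. It defines a Markov chain $Y_n=0,Y_{n-1},\dots,Y_0$, in which $Y_{k-1}-Y_k$ has conditional law $\mu_{k,Y_k}$. **The index counts the remaining steps.** Write $E_k$ and $P_k$ for conditioning on $Y_n,\dots,Y_k$, and $A_k$ for the covariance of $\mu_{k,Y_k}$. For $t\in(k-1,k]$ put $A_t=A_k$ and $Y_t=Y_k$. Define
$$g_t(y)=\partial_tu(t,y)-\tfrac12A_t:D^2u(t,y)\ge0,\qquad\gamma_k=g_k(Y_k).$$

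Every strategy satisfies $E\varphi(Y_0)\le v_n(0)$. We use two particular strategies:

* $\mathsf S^+$ attains the supremum in (1.1) to within $k^{-2}$. Hence $E\varphi(Y_0)\ge v_n(0)-2$.
* $\mathsf S^-$ satisfies $\gamma_k\le k^{-2}$.

Both exist by uniform continuity: take $\mu_{k,x}$ constant on small cubes.

## 3. The main estimate

Fix a strategy. Put
$$m_k=\sup_{Q_{\sqrt k/2}(k,Y_k)}|D^2u|,\qquad\omega_k(r)=\operatorname*{osc}_{Q_r(k,Y_k)}D^2u,$$
and, for $k\ge16$,
$$T_k=k^{-\beta/2}m_k+\sup_{1\le r\le\sqrt k/2}r^{-\beta}\omega_k(r).$$
These are functions of $Y_k$. By (2.4), each of $m_k,T_k,\gamma_k$ is at most $Ck^{-1/2}$.

Fix a smooth even probability density $\zeta$, supported in $B_1$ and positive on $B_{1/2}$. Put $\zeta_R=R^{-d}\zeta(\cdot/R)$ and $\zeta_0=\delta_0$. Convolutions are in space.

**Lemma 3.1 (one step).** *Let $k\ge16$, and let $R=0$ or $1\le R\le\sqrt k/4$. Then $U=\zeta_R*u$ satisfies*
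$$\Big|E_kU(k-1,Y_{k-1})-U(k,Y_k)+\int_{k-1}^k(\zeta_R*g_t)(Y_k)\,dt\Big|\le CT_k+2\tau(k/16).$$
*For $R=0$, the integral may be replaced by $\gamma_k$.*

*Proof.* Put $H(t,y)=D^2U(t,Y_k+y)$. We claim that
$$|H(t,y)-H(k-1,0)|\le CT_k(1+|y|)^\beta\qquad(k-1\le t\le k,\ |y|\le\sqrt k/4).\tag{3.1}$$
If $|y|\ge R$, the left side is at most $\omega_k(\max(1,2|y|))$. If $|y|<R$, we use the following bounds on $[k-1,k]\times B_R$:
$$|\nabla H|\le CR^{-1}\omega_k(2R),\qquad|\partial_tH|=|D^2\zeta_R*G(D^2u)|\le CR^{-2}\omega_k(2R).$$
They bound the left side by $CT_k(|y|R^{\beta-1}+R^{\beta-2})$. This proves (3.1).

Let $\operatorname{Rem}(y)$ be the second-order Taylor remainder of $U(k-1,\cdot)$ at $Y_k$. Since $\partial_tU=\frac12A_k:D^2U+\zeta_R*g_t$, the expression to be estimated equals
$$\int\operatorname{Rem}\,d\mu_{k,Y_k}+\tfrac12A_k:\int_{k-1}^k\big(H(k-1,0)-H(t,0)\big)\,dt .$$
The second term is $O(T_k)$ by (3.1). For $|y|\le\sqrt k/4$, (3.1) gives $|\operatorname{Rem}(y)|\le CT_k|y|^2(1+|y|)^\beta$. For larger $|y|$, the Lipschitz bound gives
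$$|\operatorname{Rem}(y)|\le2|y|+m_k|y|^2\le2|y|+CT_k|y|^p.\tag{3.2}$$
Integration proves the inequality. The last assertion follows from $|g_t(Y_k)-\gamma_k|\le C\omega_k(1)$ for $t\in(k-1,k]$. ∎

For $c_0\in(0,1/16]$ and $1\le L\le c_0\sqrt K$, let
$$\mathcal R=\{L,2L,4L,\dots\}\cap[L,c_0\sqrt K].$$

**Lemma 3.2 (potential estimate).** *For $K<k\le\min(2K,n)$ and every realization of the chain,*
$$T_k\le CL^{\beta-\alpha}\Big(k^{-\beta/2}m_k+\sum_{R\in\mathcal R}R^{-d-2-\beta}\iint_{Q_R(k,Y_k)}g\Big).$$
*The constant may depend on $c_0$, but not on $L$.*

*Proof.* Write $x=Y_k$, $\bar r=\sqrt k/2$, $Q_r=Q_r(k,x)$ and $\omega=\omega_k$.

*Localization.* Let $\ell$ be the tangent affine function of $u(k,\cdot)$ at $x$. On $Q_{\bar r}$ we have $|\partial_tu|\le Cm_k$, so $|u-\ell|\le C\bar r^2m_k$. By interpolation, $|\nabla(u-\ell)|\le C\bar rm_k$ there.

Take a standard cutoff $\chi$ that equals $1$ on $Q_{\bar r/2}$ and vanishes near the bottom and sides of $Q_{\bar r}$. Put
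$$w=\chi\,(u-\ell),\qquad F=\partial_tw-\tfrac12A_t:D^2w .$$
Then $F=g$ on $Q_{\bar r/2}$, and $|F|\le Cm_k$ everywhere. Define
$$\varrho(s,z)=L+\sqrt{k-s}+|z-x|,\qquad J=\iint_{Q_{\bar r}}|F|\,\varrho^{-d-2-\beta}.$$
A dyadic decomposition bounds $J$ by a constant times the bracket in the statement.

*Scales $L\le r\le\bar r/4$.* Put $Z=\zeta_{\theta r}*w$, with $0<\theta<1$. By (2.3), $|D^2Z-D^2u|\le C\theta^\alpha\omega(4r)$ on $Q_r$. Fix $\theta$ so small that
$$\omega(r)\le\tfrac18\omega(4r)+\operatorname*{osc}_{Q_r}D^2Z.\tag{3.3}$$

Let $\Gamma_{s,t}$ be the centred Gaussian density with covariance $\int_s^tA_{t'}\,dt'$. Since $A_t$ does not depend on the space variable, Duhamel's formula gives
$$Z(t,\cdot)=\int_{k-\bar r^2}^t\zeta_{\theta r}*\Gamma_{s,t}*F(s,\cdot)\,ds .$$
Placing the derivatives on the wider of the two kernels, we get
$$|D^j(\zeta_{\theta r}*\Gamma_{s,t})(z)|\le C\big(r+\sqrt{t-s}+|z|\big)^{-d-j},\qquad j=3,4.$$
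For $(t,y)\in Q_r$ and $s\le t$,
$$r+\sqrt{t-s}+|y-z|\ge\max\big(r,\varrho(s,z)/3\big).$$
Since $j\ge2+\beta$, it follows that $|D^jZ|\le Cr^{2+\beta-j}J$ on $Q_r$ for $j=3,4$.

The case $j=3$ bounds the spatial oscillation of $D^2Z$ by $Cr^\beta J$. For the time oscillation, differentiate the equation for $Z$ twice in space. For $y\in B_r(x)$ this gives
$$\int_{k-r^2}^k|\partial_tD^2Z(t,y)|\,dt\le Cr^2\sup_{Q_r}|D^4Z|+Cr^{-d-2}\iint_{Q_{2r}}|F|\le Cr^\beta J .$$
So (3.3) becomes $\omega(r)\le\frac18\omega(4r)+Cr^\beta J$.

*The remaining scales.* For $\bar r/4\le r\le\bar r$ we have $\omega(r)\le2m_k$. Therefore $\omega^*=\sup_{L\le r\le\bar r}r^{-\beta}\omega(r)$ satisfies
$$\omega^*\le\tfrac12\omega^*+CJ+Ck^{-\beta/2}m_k .$$
For $1\le r\le L$, (2.3) gives $\omega(r)\le C(r/L)^\alpha\omega(2L)$. Hence $r^{-\beta}\omega(r)\le CL^{\beta-\alpha}\omega^*$, and the lemma follows. ∎

Define
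$$\bar m_K=\max_{K/2\le k\le\min(2K,n)}Em_k,\qquad\mathcal B_n=1+\mathcal I_n+\sum_{K\le n}K^{1-\beta/2}\bar m_K .$$
Since $\tau$ is nonincreasing, $\sum_{k=1}^n\tau(k/16)\le16\,\mathcal I_n$.

**Proposition 3.3 (regularity along trajectories).** *For every $\varepsilon>0$ and every strategy,*
$$\sum_{k=16}^nET_k\le\varepsilon\sum_{k=16}^nE\gamma_k+C_\varepsilon\mathcal B_n .$$

*Proof.* Let $L$ be a power of two, to be chosen last. Fix $K$ with $(L/c_0)^2\le K<n$, and put $K'=\min(2K,n)$.

*Step 1: averages of $g$.* For $1\le R\le\sqrt K/8$, define
$$\mathcal G(R)=E\int_{K/2}^{K'}(\zeta_R*g_t)(Y_t)\,dt .$$
Sum Lemma 3.1 over $K/2<k\le K'$, once for $R$ and once for $0$, and subtract. The sums telescope. Since $\zeta$ is even, $|\zeta_R*u-u|(k,Y_k)\le R^2m_k$ at the two endpoints. Hence
$$\mathcal G(R)\le C\mathcal E_K+2R^2\bar m_K,\qquad\mathcal E_K:=\sum_{K/2<k\le K'}\big(E\gamma_k+ET_k+\tau(k/16)\big).\tag{3.4}$$

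*Step 2: recentring.* The cylinders in Lemma 3.2 are centred at $Y_k$, whereas (3.4) concerns balls centred at $Y_t$. To compare them, put
$$\kappa=\frac{\beta}{2d+4},\qquad\Lambda_R=\Lambda_0\min\big(R/L,\sqrt K/R\big)^\kappa\qquad(R\in\mathcal R).$$
For $K<k\le K'$, let $\Omega_k$ be the event that
$$|Y_j-Y_k|\le\Lambda_RR\quad\text{for all }R\in\mathcal R\text{ and }k-R^2\le j\le k .$$
By Doob's inequality,
$$P_k(\Omega_k^c)\le M_2\sum_{R\in\mathcal R}\Lambda_R^{-2}\le\frac{2M_2}{\Lambda_0^2(1-4^{-\kappa})}.$$
Fix $\Lambda_0\ge1$ so that this is at most $1/2$. Then fix $c_0$ so that $4\Lambda_0c_0^{1-\kappa}\le1/8$. This ensures that $R':=4\Lambda_RR\le\sqrt K/8$. Neither choice depends on $L$.

On $\Omega_k$ we have $B_R(Y_k)\subset B_{R'/2}(Y_t)$ for $k-R^2\le t\le k$. Since $g\ge0$,
$$\iint_{Q_R(k,Y_k)}g\le C(\Lambda_RR)^d\int_{k-R^2}^k(\zeta_{R'}*g_t)(Y_t)\,dt\qquad\text{on }\Omega_k .$$
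Because $T_k$ is a function of $Y_k$, we have $ET_k\le2E[T_k;\Omega_k]$. Apply Lemma 3.2 on $\Omega_k$ and sum over $k$. For each $R$, every $t$ is counted at most $2R^2$ times. Thus
$$\sum_{K<k\le K'}ET_k\le CL^{\beta-\alpha}\Big(K^{1-\beta/2}\bar m_K+\sum_{R\in\mathcal R}R^{-\beta}\Lambda_R^d\,\mathcal G(R')\Big).\tag{3.5}$$

*Step 3: absorption.* Since $\kappa(d+2)=\beta/2$, summing geometric series gives
$$\sum_{R\in\mathcal R}R^{-\beta}\Lambda_R^d\le CL^{-\beta},\qquad\sum_{R\in\mathcal R}R^{2-\beta}\Lambda_R^{d+2}\le CK^{1-\beta/2}.$$
Inserting (3.4) into (3.5), we obtain
$$\sum_{K<k\le K'}ET_k\le C_1L^{-\alpha}\mathcal E_K+C_LK^{1-\beta/2}\bar m_K,$$
where $C_1$ is independent of $L$.

Sum over $K$. Each $k$ occurs in at most two of the sums $\mathcal E_K$. The indices $k\le2(L/c_0)^2$ contribute at most $C_L$. Choose $L$ with $2C_1L^{-\alpha}\le\frac12\min(1,\varepsilon)$, and absorb $\sum ET_k$ into the left side. ∎

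Sum Lemma 3.1 with $R=0$; the last fifteen steps cost $O(1)$. Proposition 3.3 with a small $\varepsilon$ then gives
$$\Big|E\varphi(Y_0)-u(n,0)+\sum_{k=16}^nE\gamma_k\Big|\le\frac12\sum_{k=16}^nE\gamma_k+C\mathcal B_n .$$
For $\mathsf S^+$ this yields $v_n(0)\le u(n,0)+C\mathcal B_n$, because $\gamma_k\ge0$. For $\mathsf S^-$ it yields $v_n(0)\ge u(n,0)-C\mathcal B_n$, because $\sum\gamma_k\le2$. Therefore
$$|v_n(0)-u(n,0)|\le C\max_{\mathsf S^\pm}\mathcal B_n.\tag{3.6}$$

**Proof of Theorem 1(a).** We have $\bar m_K\le CK^{-1/2}$. For $\beta<1$ this gives $\mathcal B_n\le Cn^{(1-\beta)/2}$. ∎

**Proof of Theorem 1(c).** After scaling, $[\nabla\varphi]_q\le n^{-q/2}$. Subtract a tangent plane of $\varphi$ and apply (2.1) and (2.2). This gives
$$\|D^2u(t,\cdot)\|_\infty\le Cn^{-q/2}t^{(q-1)/2}.$$
Hence $\sum_K\sqrt K\,\bar m_K\le C/q$. In place of (3.2), use $|\operatorname{Rem}(y)|\le\|D^2u(k-1,\cdot)\|_\infty|y|^2$. This replaces $\tau(k/16)$ throughout by $Cn^{-q/2}k^{q/2-1}$, whose sum over $k\le n$ is at most $C/q$. So (3.6) holds with right side $C/q$. ∎

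For $p=3$, (3.6) already gives $\Delta_n=O(\log n/\sqrt n)$ in every dimension.

## 4. The square root of the logarithm

Let $p=3$. By (3.6), Theorem 1(b) follows from the next proposition.

**Proposition 4.1.** *For each of the strategies $\mathsf S^\pm$, we have $\sum_{K\le n}\sqrt K\,\bar m_K\le C\sqrt{\log n}$.*

We need three lemmas. The first shows that the gradients $N_K=\nabla u(K,Y_K)$ have bounded quadratic variation.

**Lemma 4.2.** *For $\mathsf S^\pm$, we have $\sum_{2K\le n}E|N_K-N_{2K}|^2\le C$.*

*Proof.* Put $h(z)=u(2K,Y_{2K}+z)-E_{2K}u(K,Y_K+z)$.

For every $z$, (1.1) gives $E_{2K}v_K(Y_K+z)\le v_{2K}(Y_{2K}+z)$. So $h\ge-CK^{(1-\alpha)/2}$ by (2.6). Also $h(0)\le CK^{(1-\alpha)/2}$, by (2.6) for $\mathsf S^+$ and by (2.5) for $\mathsf S^-$.

Since $|D^2h|\le CK^{-1/2}$, it follows that
$$|N_{2K}-E_{2K}N_K|^2=|\nabla h(0)|^2\le CK^{-1/2}\big(h(0)-\inf h\big)\le CK^{-\alpha/2}.$$
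Using $|N_K|\le1$, we obtain
$$E|N_K-N_{2K}|^2\le E|N_K|^2-E|N_{2K}|^2+CK^{-\alpha/4}.$$
Now sum over $K$. ∎

The other two lemmas hold for every strategy. In both, $t$ is a power of two.

**Lemma 4.3.** *For $\Lambda,\eta>0$ there are $c(\Lambda,\eta)>0$ and $t_0(\Lambda,\eta)$ such that, for $t_0\le t\le n/2$,*
$$P_{2t}\big(|Y_t-z|\le\eta\sqrt t\big)\ge c(\Lambda,\eta)\quad\text{whenever }|z-Y_{2t}|\le\Lambda\sqrt t .$$

*Proof.* Enlarge $\Theta$ to the family of all centred laws with covariance at least $\lambda\,\mathrm{Id}$ and third moment at most $M_3$. Let $w$ solve (1.2) for this family, with initial value $\psi=-(\eta-|\cdot|)^+$.

Then $w\le0$. For positive times, $w$ is a classical solution of a linear uniformly parabolic equation with bounded coefficients. The strong maximum principle [N] gives $w(1,\cdot)<0$, so $w(1,\cdot)\le-c'<0$ on $B_\Lambda$. By (2.6) for the enlarged family,
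$$E_{2t}\,\psi\big((Y_t-z)/\sqrt t\big)\le-c'/2$$
for large $t$. The probability in question is therefore at least $c'/(2\eta)$. ∎

For continuous $f:\mathbb R^d\to[0,2]$, put $f^{*t}(x)=\sup_zf(z)e^{-|z-x|/\sqrt t}$.

**Lemma 4.4.** *For $2\le t\le n$,*
$$Ef^{*t}(Y_t)\le C\,E\sup_{B_{\sqrt{t/2}}(Y_{t/2})}f+C\big(t^{-1/2}+t/n\big).$$

*Proof.* We may assume that $t$ is large. Put
$$b(t)=Ef^{*t}(Y_t),\qquad a(t,\Lambda)=E\sup_{B_{\Lambda\sqrt t}(Y_t)}f .$$
Condition on $Y_{2t}$ and apply Lemma 4.3 at a maximum point of $f$ in $B_{\Lambda\sqrt{2t}}(Y_{2t})$. This gives $a(2t,\Lambda)\le C_\Lambda a(t,1)$. Iterating with $\Lambda=1$, we get
$$a(2^jt,\Lambda)\le C_\Lambda C_0^j\,a(t/2,1)\qquad(j\ge0,\ 2^jt\le n),\tag{4.1}$$
where $C_0\ge1$ is independent of $\Lambda$.

Suppose $2t\le n$. Let $\Omega$ be the event that all increments between $Y_{2t}$ and $Y_t$ have norm at most $\sqrt t$. Then $P(\Omega^c)\le M_3t^{-1/2}$. For $|\xi|\le\sqrt{d/t}$ and $\mu\in\Theta$, centring gives $\int_{|y|\le\sqrt t}e^{\xi\cdot y}d\mu\le1+C/t$. Since $e^{|x|}\le\sum_{i,\pm}e^{\pm\sqrt d\,x_i}$, we obtain
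$$E_{2t}\big[e^{|Y_t-Y_{2t}|/\sqrt t};\Omega\big]\le C_2 .$$
If $|z-Y_t|>\Lambda\sqrt t$, then
$$e^{-|z-Y_t|/\sqrt t}\le e^{-\Lambda/4}\,e^{|Y_t-Y_{2t}|/\sqrt t}\,e^{-|z-Y_{2t}|/\sqrt{2t}}.$$
Consequently,
$$b(t)\le a(t,\Lambda)+C_2e^{-\Lambda/4}b(2t)+2M_3t^{-1/2}.$$
Fix $\Lambda$ with $C_2e^{-\Lambda/4}\le1/(2C_0)$. Iterate $\lfloor\log_2(n/t)\rfloor$ times, and use (4.1) and $b\le2$. ∎

*Proof of Proposition 4.1.* For $4K\le n$, define
$$f_K(z)=\operatorname*{osc}_{B_{\sqrt K}(z)}\nabla u(K,\cdot),\qquad F_K=f_K^{*4K},\qquad\pi_K=EF_K(Y_{4K})\le2 .$$

We first show that
$$\sqrt K\,|D^2u(s,y)|\le CF_K(x)\qquad(2K\le s\le16K,\ |y-x|\le6\sqrt K).\tag{4.2}$$
Let $\ell$ be the tangent affine function of $u(K,\cdot)$ at $x$. Chaining balls along a segment gives, for all $y$,
$$|u(K,y)-\ell(y)|\le C\sqrt K\,F_K(x)\,e^{|y-x|/\sqrt K}.$$
The stochastic integrals in (2.1) are centred and uniformly sub-Gaussian. So the same bound, with a larger $C$, holds for $u(s,y)-\ell(y)$ when $K\le s\le16K$. Now (2.2) gives (4.2).

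Let $4K\le k\le\min(16K,n)$. We have $F_K(Y_{4K})\ge F_K(Y_k)e^{-|Y_k-Y_{4K}|/\sqrt{4K}}$. By Jensen's inequality, $F_K(Y_k)\le CE_kF_K(Y_{4K})$. Together with (4.2), this gives $\sqrt K\,Em_k\le C\pi_K$. Hence $\sqrt{8K}\,\bar m_{8K}\le C\pi_K$, and it suffices to bound $\sum\pi_K$.

Lemma 4.4 with $t=4K$ gives
$$\pi_K\le C\,E\operatorname*{osc}_{B_{3\sqrt K}(Y_{2K})}\nabla u(K,\cdot)+C\big(K^{-1/2}+K/n\big).\tag{4.3}$$
Let $z\in B_{3\sqrt K}(Y_{2K})$ and $0<\eta<1$. On the event $|Y_t-z|\le\eta\sqrt K$ with $t=K$, estimate (4.2) for $K/2$ gives
$$|\nabla u(K,z)-N_{2K}|\le|N_K-N_{2K}|+C\eta F_{K/2}(Y_{2K}).$$
For large $K$, this event has conditional probability at least $c(3,\eta)$. Hence
$$|\nabla u(K,z)-N_{2K}|\le C_\eta E_{2K}|N_K-N_{2K}|+C\eta F_{K/2}(Y_{2K}).$$
Insert this into (4.3) and fix $\eta$ small. For large $K$ we obtain
$$\pi_K\le\tfrac12\pi_{K/2}+C\,E|N_K-N_{2K}|+C\big(K^{-1/2}+K/n\big).$$
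There are $O(\log n)$ values of $K$. Summing, and using Cauchy–Schwarz and Lemma 4.2, gives $\sum\pi_K\le C\sqrt{\log n}$. ∎

This completes the proof of Theorem 1.

## 5. Lower bounds: proof of Theorem 2

In this section all covariances equal $\mathrm{Id}$. Thus $u(t,\cdot)=\mathsf P_t\varphi$, where $\mathsf P_t$ is the heat semigroup, and $\|D^ju(t,\cdot)\|_\infty\le C_jt^{(1-j)/2}$ for $j\ge1$.

For large $n$, put
$$J=\lfloor\tfrac18\log_4n\rfloor,\qquad r_j=4^jn^{1/8},\qquad\mathcal K_j=\mathbb Z\cap[r_j^2,2r_j^2]\qquad(1\le j\le J).$$
The blocks $\mathcal K_j$ are disjoint and lie in $[n^{1/4},2n^{1/2}]$. Our test functions will be periodic in each coordinate, with period at most $\sqrt n$. Write $\langle\cdot\rangle$ for the mean over a period cell.

Suppose that, for $1\le k<n$,
$$\sup_{\mu\in\Theta}\int u(k,x+y)\,d\mu-u(k+1,x)\ge h_k(x)-Ck^{-3/2}.\tag{5.1}$$
Here $h_k\ge0$ has the same period as $\varphi$, satisfies $\operatorname{Lip}(h_k)\le Ck^{-3/2}$, and vanishes for $k$ outside the blocks.

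Use a strategy that, at time $k+1$, attains this supremum to within $k^{-2}$. Telescoping gives
$$v_n(0)-u(n,0)\ge\sum_kEh_k(Y_{k+1})-C .$$
Theorem 1(b), applied to $-h_k$, gives
$$Eh_k(Y_{k+1})\ge\mathsf P_{n-k-1}h_k(0)-Ck^{-3/2}\log n .$$
These errors have bounded sum over the blocks. A Gaussian of variance at least $n/2$, reduced modulo a period at most $\sqrt n$, dominates a fixed multiple of the uniform law. Therefore
$$v_n(0)-u(n,0)\ge c\sum_k\langle h_k\rangle-C.\tag{5.2}$$

**(a)** Let $\xi$ equal $2$ with probability $1/5$, and $-1/2$ otherwise. Its first three moments are $0$, $1$ and $3/2$. Let $\Theta$ consist of the two laws of $(\pm\xi,\epsilon_2,\dots,\epsilon_d)$, where the $\epsilon_i$ are independent symmetric signs.

Define $\varphi=\varphi(x_1)$ by the classical imaginary Riesz product
$$\varphi'(x)=\tfrac12\operatorname{Im}\prod_{j=1}^J\big(1+iJ^{-1/2}\cos(x/r_j)\big).$$
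Then $|\varphi'|\le\frac12(1+1/J)^{J/2}<1$. The frequencies $\sum_je_j/r_j$ with $e_j\in\{0,\pm1\}$ are distinct. So $\varphi'$ has mean zero, and its Fourier coefficient at $1/r_j$ is $1/(4\sqrt J)$. In particular, $\varphi$ has period $2\pi r_J$.

By Taylor's formula to fourth order, (5.1) holds with $h_k=\frac14|\partial_1^3u(k,\cdot)|$ on the blocks. The $L^1$ mean of a function dominates each of its Fourier coefficients. Hence, for $k\in\mathcal K_j$,
$$\langle h_k\rangle\ge\frac{e^{-k/(2r_j^2)}}{16\,r_j^2\sqrt J}.$$
Each block contributes at least $c/\sqrt J$ to (5.2). The total is at least $c\sqrt J-C$, which proves (a).

**(b)** Let $\Theta$ be the family of all centred laws with covariance $\mathrm{Id}$ and third moment at most a sufficiently large constant $M(d)$. Put
$$\Lambda=8J^{1/d},\qquad\varphi_j(x)=\big(r_j-\operatorname{dist}(x,\Lambda r_j\mathbb Z^d)\big)^+,\qquad\varphi=\max_j\varphi_j .$$
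The standard Gaussian belongs to $\Theta$, so the left side of (5.1) is nonnegative.

Let $k\in\mathcal K_j$, $r=r_j$ and $q=(\Lambda r)^{-3}$. Given $x$, choose $y$ with $x+y\in\Lambda r\mathbb Z^d$ and $|y|\le\sqrt d\,\Lambda r$. For large $n$, the law
$$\tfrac q2(\delta_y+\delta_{-y})+(1-q)\,N\Big(0,\frac{\mathrm{Id}-qyy^T}{1-q}\Big)$$
belongs to $\Theta$. For this law, the difference in (5.1) equals
$$\tfrac q2\big[u(k,x+y)+u(k,x-y)-2u(k,x)-y\cdot D^2u(k,x)y\big]+O(k^{-3/2}).$$
We have $u\ge0$ and $u(k,x+y)\ge c_1r$. Since $\varphi\ge0$, comparing heat kernels gives $u(k,\cdot)+r^2|D^2u(k,\cdot)|\le C\mathsf P_{2k}\varphi$. So (5.1) holds with
$$h_k=\tfrac q2\big(c_1r-C_3\Lambda^2\mathsf P_{2k}\varphi\big)^+ .$$
Its Lipschitz constant is at most $Cq\Lambda^2\le Ck^{-3/2}$.

Let $\mathcal O$ be the set of points whose distance from $\Lambda r_i\mathbb Z^d$ is at least $2r_i$ for every $i$. Its complement has density at most $J(4/\Lambda)^d\le1/2$. The distance from $\mathcal O$ to the support of $\varphi_i$ is at least $r_i$. By symmetry of the heat kernel and Chebyshev's inequality,
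$$\langle1_{\mathcal O}\,\mathsf P_{2k}\varphi\rangle\le\sum_i\langle\varphi_i\,\mathsf P_{2k}1_{\mathcal O}\rangle\le C\Lambda^{-d}\sum_ir_i\min(1,r^2/r_i^2)\le Cr\Lambda^{-d}.$$
Thus, for large $n$,
$$\langle h_k\rangle\ge\tfrac{qr}2\big(c_1/2-C\Lambda^{2-d}\big)\ge cqr .$$
Each block contributes at least $c\Lambda^{-3}$ to (5.2). The total is at least $cJ^{1-3/d}-C$. ∎

## 6. The degenerate case: proof of Theorem 3

Replace $\Theta$ by its weakly closed convex hull. This changes neither (1.1) nor the moment bounds. By compactness and uniform integrability, the laws remain centred and their set of covariances is exactly $\Sigma$.

### 6.1. A comparison estimate

By (2.1), the sequence $u(k,\cdot)$ solves (1.1) for the family of laws of $\int_0^1\sigma\,dW$. This family also has covariance set $\Sigma$, and its fourth moments are at most $C_dM_4$.

For (b) and (c), it therefore suffices to prove a one-sided bound in the following symmetric setting. Let $\Theta'$ and $\Theta''$ be centred families with covariance set $\Sigma$ and fourth moments at most $M$. Let $\tilde w_k$ and $w_k$ be their respective solutions of (1.1). We bound $\tilde w_n(0)-w_n(0)$ from above.

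We need an even probability density $\rho$, comparable to $(1+|x|)^{-d-3}$, and a constant $b=b(d)$ such that
$$|\partial_{i_1}\cdots\partial_{i_j}\rho|\le b^j\rho\qquad(j\ge1).\tag{6.1}$$
To construct it, take a nonzero even Schwartz function $\psi\ge0$ with compactly supported Fourier transform. Take a Schwartz function $\chi$ with $\psi*\chi=\psi$. Then
$$\partial_{i_1}\cdots\partial_{i_j}\psi=\psi*\partial_{i_1}\chi*\dots*\partial_{i_j}\chi .$$
The norm $\int|f|(1+|y|)^{d+3}dy$ is submultiplicative under convolution, so these derivatives have norm at most $C^{j+1}$. Using $1+|x|\le(1+|x-y|)(1+|y|)$, we see that $\rho=c\,\psi*(1+|\cdot|)^{-d-3}$ has the required properties. Put $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$.

**Proposition 6.1.** *Suppose that $U_k=\rho_\delta*w_k$ satisfies*
$$|\partial_{i_1}\cdots\partial_{i_j}U_k|\le H(b/\delta)^{j-2}\qquad(j\ge2,\ 0\le k\le n).\tag{6.2}$$
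*Then*
$$\tilde w_n(0)\le U_n(0)+\sup(\varphi-U_0)+C_dH\big(\delta^2+nM/\delta^2\big).$$

*Proof.* We use a correction of Bernstein type that involves all derivatives at once. Constants in this proof depend only on $d$. Put $\epsilon=\delta/(2b\sqrt d)$ and
$$\mathcal Jf=\big(\epsilon^{j-2}\partial_{i_1}\cdots\partial_{i_j}f\big)_{j\ge2,\ 1\le i_1,\dots,i_j\le d},$$
with the $\ell^2$ norm. Write $\partial_y=y\cdot\nabla$. By (6.2), Cauchy–Schwarz and (6.1) respectively, we have the pointwise bounds
$$\|\mathcal JU_k\|\le CH,\qquad\|\mathcal J\partial_yf\|\le\frac{|y|}\epsilon\|\mathcal Jf\|,\qquad\|\mathcal J(\rho_\delta*g)\|\le\frac C{\delta^2}\,\rho_\delta*g\quad(g\ge0).\tag{6.3}$$

Fix $k$, $x$ and $\mu\in\Theta'$. Choose $\nu\in\Theta''$ with the same covariance. Write $\mu f=\int f(\cdot+y)\,\mu(dy)$, and put
$$g=w_k-\nu w_{k-1}\ge0,\qquad\bar g=(\rho_\delta*g)(x),\qquad F=\mathcal JU_{k-1}.$$
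Since the covariances agree, we may define
$$V^2=\int\|\partial_yF(x)\|^2\mu(dy)=\int\|\partial_yF(x)\|^2\nu(dy),\qquad\mathcal E=V\sqrt M+HM/\delta^2 .$$
By (6.3),
$$|\partial_y^3U_{k-1}(x)|+\delta^2\|\partial_y^3F(x)\|\le C|y|^2\|\partial_yF(x)\|,$$
and, at every point,
$$|\partial_y^4U_{k-1}|+\delta^2\|\partial_y^4F\|\le CH|y|^4/\delta^2 .$$
Taylor's formula and Cauchy–Schwarz give $|(\mu-\nu)U_{k-1}|+\delta^2\|(\mu-\nu)F\|\le C\mathcal E$ at $x$. Since $\nu U_{k-1}=U_k-\rho_\delta*g$, we obtain at $x$
$$\mu U_{k-1}\le U_k-\bar g+C\mathcal E,\qquad\|\mu F-\mathcal JU_k\|\le C\delta^{-2}(\bar g+\mathcal E).$$

Also $F(x+y)=F(x)+\partial_yF(x)+O(H|y|^2/\delta^2)$. So the variance of $F(x+\cdot)$ under $\mu$ is at least $V^2/2-CH^2M/\delta^4$. Adding the squared norm of the mean, we get at $x$
$$\mu\|F\|^2\ge\|\mathcal JU_k\|^2+\tfrac12V^2-C_4H\delta^{-2}(\bar g+\mathcal E).$$

Set $\kappa=\delta^2/(C_4H)$ and $\Phi_k=U_k-\kappa\|\mathcal JU_k\|^2$. The terms in $\bar g$ cancel, and
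$$\mu\Phi_{k-1}(x)\le\Phi_k(x)+C\mathcal E-\tfrac\kappa2V^2\le\Phi_k(x)+CHM/\delta^2 .$$
By induction, $\tilde w_n\le\Phi_n+\sup(\varphi-\Phi_0)+CnHM/\delta^2$. The proposition follows because $0\le U_k-\Phi_k\le CH\delta^2$. ∎

### 6.2. Proof of (b)

The $w_k$ are $1$-Lipschitz. Hence (6.2) holds with $H=b/\delta$, and $|U_k-w_k|\le C\delta$. Choosing $\delta=(nM)^{1/4}$ gives $\tilde w_n(0)-w_n(0)\le C_d(nM)^{1/4}$, as required.

For optimality, take the single law giving mass $1/(2n)$ to each of $\pm e_1$, and the rest to $0$. Then $M_4=1/n$. The test function $\operatorname{dist}(x_1,n^{-1/2}\mathbb Z)$ gives
$$\Delta_n\ge cn^{-1/2}=c(M_4/n)^{1/4}.$$
Dilations give every other value of $M_4$. ∎

### 6.3. Proof of (c)

Here we rescale $\varphi$ to $n\varphi(\cdot/\sqrt n)$ and normalize so that $\|D^2\varphi\|_\infty\le1$. We must show that $\tilde w_n(0)-w_n(0)\le C\sqrt n$, and may assume that $n$ is large. Take $\delta=n^{1/4}$.

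Restrict everything to the linear span of the supports of the laws. The convex set $\Sigma$ then contains a positive definite matrix $A_0$.

By induction in (1.1), $f_k=w_k+|x|^2/2$ is convex and $w_{k+1}\le w_k+C$. The entries of the measure $D^2f_k$ are dominated by the nonnegative measure $\Delta f_k$. Put
$$N=\sup(\rho_\delta*\Delta f_k)=\sup(\Delta U_k+d)<\infty .$$
By (6.1), the bound (6.2) holds for this $k$ with $H=N+1$.

If $\nu\in\Theta''$ has covariance $A_0$, then $\nu U_k\le U_{k+1}\le U_k+C$. Taylor's formula gives
$$A_0:D^2U_k\le C+C(N+1)/\delta .$$
Since $D^2U_k+\mathrm{Id}\ge0$ and $A_0>0$, we get $N\le C+C(N+1)/\delta$. For large $n$, (6.2) therefore holds with $H=C$, uniformly in $k$.

Clearly $\varphi-U_0\le C\delta^2$. It remains to bound $U_n(0)-w_n(0)$.

Since $\rho_\delta*\Delta f_n\le C$, we have $\Delta f_n(B_r)\le Cr^d$ for $r\ge\delta$. Let $f\ge0$ be $f_n$ minus a supporting affine function at $0$. Its spherical mean $s(r)$ is convex and nondecreasing, with $s(0)=0$. By the divergence theorem, for almost every $r\ge\delta$,
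$$s(r)\le rs'(r)\le Cr^{2-d}\Delta f_n(B_r)\le Cr^2 .$$
Hence $s(r)\le C(r+\delta)^2$ for all $r$. Since $\rho$ is even and $\rho\le C(1+|x|)^{-d-3}$,
$$U_n(0)-w_n(0)\le(\rho_\delta*f)(0)\le C\delta^2 .$$
Proposition 6.1 now gives the claim. ∎

### 6.4. Proof of (a)

By Theorem 1 and scaling, we may assume that $\Sigma=[0,1]$. Then $\Theta$ contains $\delta_0$ and a law $\mu$ of variance $1$.

A time change turns (2.1) into the optimal stopping problem
$$u(t,x)=\sup_{\vartheta\le t}E\varphi(x+W_\vartheta).$$
Let $Z=\{(t,x):u(t,x)=\varphi(x)\}$. Its time sections $Z_t$ are closed and decrease in $t$, with $Z_0=\mathbb R$. We use two standard facts [PS]:

* The process $u(t-s,x+W_s)$ is a supermartingale. It is a martingale up to the first time $\vartheta^*$ at which $(t-s,x+W_s)\in Z$.
* Off $Z$, the function $u$ is smooth and $u_t=\frac12u_{xx}$.

Brownian scaling gives $0\le u(t+h,x)-u(t,x)\le\sqrt{t+h}-\sqrt t$. Put $w=u_t$ off $Z$ and $w=0$ on $Z$. For every $x$, we have $w=u_t$ for almost every $t$.

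*Regularity of $w$.* Let $(t,x)\notin Z$ and $0<h<t/4$. Stop at $\vartheta^*\wedge(t/2)$. Use the martingale property from $(t,x)$ and the supermartingale property from $(t-h,x)$. On $\{\vartheta^*\le t/2\}$ the two stopped values coincide, so
$$u(t,x)-u(t-h,x)\le ht^{-1/2}P(\vartheta^*>t/2).$$
Let $(s,z)\in Z$. The event $\vartheta^*>t/2$ forces $x+W$ to avoid $z$ during $[(t-s)^+,t/2]$. By the reflection principle, its probability is at most $C(|x-z|+|t-s|^{1/2})/\sqrt t$. Thus
$$0\le w(t,x)\le CD/t,$$
where $D\le\sqrt t$ is the parabolic distance from $(t,x)$ to $Z$.

Interior estimates for the heat equation now give $|w_x|\le C/t$ and $|w_t|\le C/(tD)$ off $Z$. Use these derivative bounds for two points at distance at most $D/4$, and the bound on $w$ itself otherwise. For $k\ge2$ and $s,t\in[k-1,k]$, we get
$$|w(t,x)-w(s,y)|\le Ck^{-1}\big(|x-y|+|t-s|^{1/2}\big).\tag{6.4}$$

*Upper bound.* The supermartingale property gives $u_{xx}\le2w$ in distributions. By continuity, this holds on each positive time slice. Since $w\ge0$, (6.4) gives for every $\nu\in\Theta$ and $k\ge2$
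$$\int u(k-1,x+y)\,d\nu\le u(k-1,x)+w(k-1,x)+C/k\le u(k,x)+C/k .$$
Hence $v_n(0)\le u(n,0)+C\log n$.

*Lower bound.* Let $\psi(x)=\log(1+x^2)$. For $|x|\ge2$, its second-order Taylor remainder at $x$ is bounded above by $C|y|^3/|x|^3$, for every increment $y$. Since $\psi''(x)\sim-2/x^2$, there is $L$ such that
$$\int\psi(x+y)\,\mu(dy)\le\psi(x)-\frac1{2x^2}\qquad(|x|\ge L).\tag{6.5}$$

Put $D_k=\operatorname{dist}(Y_k,Z_{k-1})\in[0,\infty]$. Use $\mu$ until the first index $k^*$ at which $D_k\le L$, and use $\delta_0$ from then on. Since $Z_0=\mathbb R$, we have $k^*\ge1$. The Lipschitz bounds give
$$\varphi(Y_0)\ge u(k^*,Y_{k^*})-2L-1 .$$

Let $k>k^*$. Within distance $D_k$ of $Y_k$ we have $u_{xx}(k-1,\cdot)=2w(k-1,\cdot)$. So for $|y|<D_k$, the Taylor remainder of $u(k-1,\cdot)$ at $Y_k$ is $O(|y|^3/k)$. For $|y|\ge D_k$, its absolute value is at most
$$2|y|+w(k-1,Y_k)\,y^2\le C|y|^3\big(D_k^{-2}+k^{-1}\big).$$
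Together with (6.4), this gives
$$E_ku(k-1,Y_{k-1})\ge u(k,Y_k)-C/k-CD_k^{-2}.$$

It remains to sum $D_k^{-2}$. Put $\Psi_k=\psi(D_k\wedge\sqrt n)$. Since $Z_{k-1}\subset Z_{k-2}$, applying (6.5) relative to a nearest point of $Z_{k-1}$ gives, on $\{k>k^*\}$,
$$E_k\Psi_{k-1}\le\Psi_k-\tfrac12D_k^{-2}\,1_{\{D_k\le\sqrt n\}}.$$
Therefore $E\sum_{k>k^*}D_k^{-2}\le1+2\log(1+n)$. Summing the one-step bounds gives $v_n(0)\ge u(n,0)-C\log n$. ∎
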